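\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title{Sharp bounds for the magnetic Steklov problem\\ on arbitrary Riemannian annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We find the supremum of the second normalized magnetic Steklov eigenvalue over all Riemannian annuli, for a closed potential of any given flux $\nu\in[0,\frac12]$. Provenzano and Savo solved this problem among rotationally invariant annuli and conjectured that their bound holds in general. We prove that it does exactly when $\nu\le\nu_c\approx0.1847$, with the same maximisers. For larger flux the supremum is $2\pi+4\pi\nu$ and is not attained.

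We also find the supremum of the third eigenvalue for every flux, and of every eigenvalue for $\nu\in[\frac14,\frac12]$. At zero flux this gives the sharp bound for the second positive Steklov eigenvalue of an annulus, which is approached by a critical catenoid touching a disk.

\tableofcontents

\section{Introduction}

An \emph{annulus} is a smooth Riemannian surface $\Sigma$ diffeomorphic to $[0,1]\times\mathbb S^1$. Let $A$ be a closed real one-form on $\Sigma$ with circulation $2\pi\nu$ along a boundary circle, and set $d^Au=du-iuA$. The magnetic Steklov eigenvalues are
\begin{equation}\label{minmax}
\sigma_k(\Sigma,\nu)=\min_{\substack{U\subset H^1(\Sigma,\C)\\ \dim U=k}}\ \max_{0\ne u\in U}\frac{\int_\Sigma|d^Au|^2}{\int_{\bd\Sigma}|u|^2},\qquad k\ge1 .
\end{equation}
They depend on $A$ only through the flux $\nu$, and they are continuous, even and $1$-periodic in $\nu$. We therefore take $\nu\in[0,\frac12]$, and we write $\mu=1-\nu$ throughout. Our aim is to compute
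$$
\Lambda_k(\nu)=\sup_\Sigma\bar\sigma_k(\Sigma,\nu),\qquad\text{where }\ \bar\sigma_k(\Sigma,\nu)=|\bd\Sigma|\,\sigma_k(\Sigma,\nu),
$$
and the supremum runs over all annuli. We begin with what is known at zero flux, and then state our results.

\subsection{Zero flux}

For $\nu=0$ we have the classical Steklov problem, and in our numbering $\sigma_2$ is the first positive eigenvalue. On simply connected surfaces $\bar\sigma_k\le2\pi(k-1)$, by Weinstock \cite{W} and Hersch, Payne and Schiffer \cite{HPS}. Girouard and Polterovich \cite{GP} showed that this is sharp for all $k$. For annuli, let $M_0\approx1.2$ be the positive solution of $M\tanh M=1$.

\begin{theorem}[Fraser--Schoen \cite{FS1,FS2}]\label{FS}
One has $\Lambda_2(0)=4\pi/M_0$, and the critical catenoid is a maximiser.
\end{theorem}

For the higher eigenvalues the known bounds are
\begin{equation}\label{known}
\frac{4\pi}{M_0}+2\pi(k-2)\le\Lambda_k(0)\le2\pi k .
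\end{equation}
The upper bound is due to Karpukhin \cite{K}. The lower bound follows from the gluing theorem of Fraser and Schoen \cite{FS3}, who list the sharpness of the upper bound as an open question.

\subsection{Non-zero flux}

Let $\Gamma_M$ be the flat cylinder $[-M,M]\times\mathbb S^1$. A \emph{$\sigma$-homothety} is a conformal diffeomorphism whose conformal factor is constant on the boundary. It preserves all the $\bar\sigma_k$.

Following the study of the simply connected case in \cite{CPS}, Provenzano and Savo \cite{PS} proved that $\Lambda_1(\nu)=4\pi\nu$, a value approached by $\Gamma_M$ as $M\to\infty$. For $0<\nu<\frac12$ let $M^*=M^*(\nu)$ be the positive solution of $\mu\tanh(\mu M)=\nu\coth(\nu M)$, and put
$$
\sigma_2^*(\nu)=4\pi\nu\coth(\nu M^*).
$$
The function $\sigma_2^*$ is decreasing and extends continuously to $[0,\frac12]$, with $\sigma_2^*(0)=4\pi/M_0$ and $\sigma_2^*(\frac12)=2\pi$; see \cite[Section 5]{PS}. We set $M^*(0)=M_0$.

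\begin{theorem}[Provenzano--Savo \cite{PS}]\label{PSthm}
Let $\nu<\frac12$. If $\Sigma$ is rotationally invariant, then $\bar\sigma_2(\Sigma,\nu)\le\sigma_2^*(\nu)$, and $\Gamma_{M^*}$ gives equality.
\end{theorem}

They conjectured that this bound holds for all annuli. They also made the weaker conjecture that $\bar\sigma_2(\Sigma,\nu)\le4\pi/M_0$ for all annuli and all fluxes. We settle both.

\medskip

{\bf The second eigenvalue.} Let $\nu_c\approx0.1847$ be the unique solution in $(0,\frac14)$ of
\begin{equation}\label{nuc}
(1+4\nu)^{1-\nu}(1-4\nu)^{\nu}=3^\nu .
\end{equation}

\begin{theorem}\label{main}
For every $\nu\in[0,\frac12]$,
$$
\Lambda_2(\nu)=\max\{\sigma_2^*(\nu),\ 2\pi+4\pi\nu\}.
$$
More precisely, let $\Sigma$ be any annulus.
\begin{enumerate}[a)]
\item If $\nu\le\nu_c$, then $\bar\sigma_2(\Sigma,\nu)\le\sigma_2^*(\nu)$, with equality if and only if $\Sigma$ is $\sigma$-homothetic to $\Gamma_{M^*(\nu)}$.
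\item If $\nu>\nu_c$, then $\bar\sigma_2(\Sigma,\nu)<2\pi+4\pi\nu$. This constant is optimal and is larger than $\sigma_2^*(\nu)$.
\end{enumerate}
\end{theorem}

Thus the first conjecture holds exactly for $\nu\le\nu_c$, and the bound $4\pi/M_0$ holds exactly for $\nu\le\frac1{M_0}-\frac12\approx0.3336$. The supremum over all annuli and all fluxes is $4\pi$.

\medskip

{\bf The higher eigenvalues.}

\begin{theorem}\label{higher}
The identity
\begin{equation}\label{formula}
\Lambda_k(\nu)=\max\{\sigma_2^*(\nu),\ 2\pi+4\pi\nu\}+2\pi(k-2)
\end{equation}
holds for $k=3$ and all $\nu\in[0,\frac12]$. It also holds for all $k\ge3$ when $\nu\in[\frac14,\frac12]$.
\end{theorem}

In particular $\Lambda_3(0)=4\pi/M_0+2\pi$, so for $k=3$ the lower bound in \eqref{known} is the sharp one. This non-magnetic statement appears to be new. We expect \eqref{formula} to hold also for $k\ge4$ and $\nu<\frac14$, but we have not proved it. In that range we show only that $\Lambda_k(\nu)$ lies between the right-hand side of \eqref{formula} and $2\pi k-4\pi\nu$.

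\medskip

{\bf The method.} We attach a flat half-cylinder to each boundary circle and use powers of the uniformizing map of the new surface as test functions. The construction is classical conformal welding, and the form $B$ below is an equivariant version of the Grunsky matrix (see \cite{D}). No existence theory for maximisers is needed, so we also obtain an elementary proof of Theorem \ref{FS}. The lower bounds come from attaching disks, as in \cite{GP,FS3}.

\medskip

Section \ref{sec:ends} sets up the construction. Section \ref{sec:all} gives a bound for all eigenvalues, and Sections \ref{sec:second} and \ref{sec:third} treat the second and the third. The proofs for these four sections are in Appendices \ref{app:ends}, \ref{app:all}, \ref{app:second} and \ref{app:third}.

\section{Annuli with cylindrical ends}\label{sec:ends}

\subsection{Equivariant functions}

On the universal cover of $\Sigma$ we have $A=d\varphi$ and $|d^Au|=|d(e^{-i\varphi}u)|$. We may therefore drop the potential and work with \emph{equivariant} functions. These are multivalued functions that are multiplied by $e^{-2\pi i\nu}$ after one turn around the annulus.

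Label the boundary circles $\bd_1\Sigma$, $\bd_2\Sigma$ in either order. Given $\sigma>0$, put
$$
Q(u)=\int_\Sigma|du|^2-\sigma\int_{\bd\Sigma}|u|^2,\qquad \ell_j=\frac{\sigma|\bd_j\Sigma|}{2\pi}.
$$
Hermitian forms are linear in the first argument, and $Q(u)=Q(u,u)$. We use \eqref{minmax} in the following way. If $\sigma\le\sigma_k(\Sigma,\nu)$, then $Q$ is not negative definite on any $k$-dimensional space of equivariant functions. If $\sigma<\sigma_k(\Sigma,\nu)$, then it is not even negative semidefinite on such a space.

\subsection{Attaching the ends}

Glue to each $\bd_j\Sigma$, by arc length, a flat half-cylinder $C_j$ of the same circumference, and call the resulting surface $\hat\Sigma$. On $C_j$ take coordinates $r_j\ge0$ and $\theta_j\in\mathbb R/2\pi\Z$ in which the metric is a constant multiple of $dr_j^2+d\theta_j^2$. We orient them so that
$$
z_1=r_1+i\theta_1,\qquad z_2=-r_2+i\theta_2
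$$
are holomorphic, and we count turns in the direction of increasing $\theta_j$.

In Fermi coordinates along $\bd\Sigma$ the metric of $\hat\Sigma$ is Lipschitz, so it has $C^1$ isothermal coordinates \cite{C}. Thus $\hat\Sigma$ is a Riemann surface of genus zero with two punctures. By uniformization there is a biholomorphism $w:\hat\Sigma\to\C\setminus\{0\}$ with
\begin{equation}\label{w}
w=c_1e^{z_1}\bigl(1+O(e^{-z_1})\bigr)\ \text{ on }C_1,\qquad
w=c_2e^{z_2}\bigl(1+O(e^{z_2})\bigr)\ \text{ on }C_2 .
\end{equation}
The brackets are power series in $e^{-z_1}$ and $e^{z_2}$ respectively. Define $\hat M$ by $e^{2\hat M}=|c_1/c_2|$. This number does not depend on $\nu$ or $\sigma$, and for $\Sigma=\Gamma_M$ it equals $M$.

\subsection{An energy identity}

Let $\nu>0$, and let $u$ be an equivariant harmonic function on $\hat\Sigma$ of at most exponential growth. On $C_j$ it has an expansion
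$$
u=\sum_{\xi\in\Z-\nu}\bigl(x_{j\xi}\,e^{|\xi|r_j}+y_{j\xi}\,e^{-|\xi|r_j}\bigr)e^{i\xi\theta_j},
$$
with finitely many growing terms. We call $\xi$ the \emph{frequency} of a term. For two such functions we define
$$
R_{j\xi}=\frac{|\xi|-\ell_j}{|\xi|+\ell_j},\qquad B(u,v)=\sum_{j,\xi}|\xi|\,y_{j\xi}(u)\,\overline{x_{j\xi}(v)},
$$
$$
P(u,v)=\sum_{j,\xi}|\xi|\,R_{j\xi}\,x_{j\xi}(u)\,\overline{x_{j\xi}(v)}-B(u,v).
$$

\begin{lemma}\label{energy}
The form $B$ is Hermitian. It vanishes when $u,v$ are both holomorphic or both antiholomorphic. Moreover,
\begin{equation}\label{identity}
Q(u)=4\pi P(u)-2\pi\sum_{j,\xi}(|\xi|+\ell_j)\,|y_{j\xi}-R_{j\xi}x_{j\xi}|^2 .
\end{equation}
In particular $Q\le4\pi P$.
\end{lemma}

The advantage of $P$ over $Q$ is that it involves only finitely many coefficients.

\subsection{Attaching a disk}

The next statement is a magnetic version of a construction from \cite{GP,FS3}.

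\begin{prop}\label{bubble}
If $\nu>0$ or $k\ge2$, then $\Lambda_{k+1}(\nu)\ge\Lambda_k(\nu)+2\pi$.
\end{prop}

Flat cylinders give $\Lambda_1(\nu)\ge4\pi\nu$ and $\Lambda_2(\nu)\ge\sigma_2^*(\nu)$. Hence, for all $\nu$ and all $k\ge2$,
\begin{equation}\label{lower}
\Lambda_k(\nu)\ge\max\{\sigma_2^*(\nu),\ 2\pi+4\pi\nu\}+2\pi(k-2).
\end{equation}

\section{Upper bound for all normalized eigenvalues}\label{sec:all}

We first use holomorphic and antiholomorphic test functions separately.

\begin{prop}\label{count}
Let $\nu\in(0,\frac12]$, $0<\sigma\le\sigma_k(\Sigma,\nu)$, $I=(-\ell_2,\ell_1]$ and $\delta=\ell_1+\ell_2-(k-1)$.
\begin{enumerate}[a)]
\item $Q$ is negative definite on the span of the $w^\xi$ with $\xi\in I\cap(\Z-\nu)$, and on the span of the $\bar w^{\xi}$ with $\xi\in I\cap(\Z+\nu)$. Hence each of these two sets of exponents has at most $k-1$ elements.
\item $\delta<\max\{2\nu,1-2\nu\}$.
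\item If $\delta\ge2\nu$, then the fractional parts of $\ell_1,\ell_2$ lie in $(\nu,\mu)$, and their integer parts add up to $k-2$.
\end{enumerate}
\end{prop}

Part b), with $\sigma=\sigma_k(\Sigma,\nu)$, is a magnetic counterpart of the inequalities of \cite{HPS,K}:

\begin{theorem}\label{allk}
For every annulus $\Sigma$, every $\nu\in(0,\frac12]$ and every $k\ge2$,
$$
\bar\sigma_k(\Sigma,\nu)<2\pi(k-1)+2\pi\max\{2\nu,\,1-2\nu\}.
$$
\end{theorem}

For $\nu\ge\frac14$ this matches \eqref{lower}. So in this range \eqref{formula} holds, $\Lambda_k(\nu)=2\pi(k-1)+4\pi\nu$, and there is no maximiser.

\section{Sharp upper bound for the second normalized eigenvalue}\label{sec:second}

Let $\nu\in[0,\frac12)$. For $\ell\in(\nu,\mu)$ define
$$
a(\ell)=\frac1{2\mu}\log\frac{\mu+\ell}{\mu-\ell},\qquad b(\ell)=\frac1{2\nu}\log\frac{\ell+\nu}{\ell-\nu},\qquad h=a-b,
$$
with $b(\ell)=1/\ell$ when $\nu=0$. The functions $a$ and $b$ are the inverses of $M\mapsto\mu\tanh(\mu M)$ and $M\mapsto\nu\coth(\nu M)$. Hence $h$ is strictly increasing, it vanishes at $\ell^*=\sigma_2^*(\nu)/4\pi$, and $a(\ell^*)=b(\ell^*)=M^*$.

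We prove a refinement of Theorem \ref{main} which keeps track of both boundary lengths.

\begin{theorem}\label{two}
Let $\Sigma$ be any annulus, $\nu\in[0,\frac12)$ and $\sigma=\sigma_2(\Sigma,\nu)$. Then one of the following holds:
\begin{enumerate}[i)]
\item $\min\{\ell_1,\ell_2\}\le\nu$ and $\max\{\ell_1,\ell_2\}<1+\nu$;
\item $\ell_1,\ell_2\in(\nu,\mu)$ and $h(\ell_1)+h(\ell_2)\le0$.
\end{enumerate}
If equality holds in ii), then there is a conformal diffeomorphism from $\Sigma$ to $\Gamma_M$, where $2M=b(\ell_1)+b(\ell_2)$, whose conformal factor is constant on each boundary circle.
\end{theorem}

\begin{lemma}\label{calc}
\begin{enumerate}[a)]
\item If $\ell_1,\ell_2\in(\nu,\mu)$ and $h(\ell_1)+h(\ell_2)\le0$, then $\ell_1+\ell_2\le2\ell^*$, with equality only for $\ell_1=\ell_2=\ell^*$.
\item Equation \eqref{nuc} has a unique solution $\nu_c\in(0,\frac14)$. For $\nu\in[0,\frac12]$, the number $\sigma_2^*(\nu)-2\pi-4\pi\nu$ has the sign of $\nu_c-\nu$.
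\end{enumerate}
\end{lemma}

Theorem \ref{main} now follows, the case $\nu=\frac12$ having been settled in Section \ref{sec:all}. Indeed, $\bar\sigma_2=2\pi(\ell_1+\ell_2)$. In case i) this is less than $2\pi+4\pi\nu$. In case ii) it is at most $\sigma_2^*(\nu)$, and equality forces $\ell_1=\ell_2=\ell^*$, so that $\Sigma$ is $\sigma$-homothetic to $\Gamma_{M^*}$. Lemma \ref{calc} b) says which bound is larger. Sharpness comes from Theorem \ref{PSthm} and \eqref{lower}.

\section{Sharp upper bound for the third normalized eigenvalue}\label{sec:third}

Together with \eqref{lower}, the next result completes the proof of Theorem \ref{higher}.

\begin{theorem}\label{three}
For every annulus $\Sigma$ and every $\nu\in[0,\frac12]$,
$$
\bar\sigma_3(\Sigma,\nu)\le\Lambda_2(\nu)+2\pi .
$$
\end{theorem}

In the examples behind \eqref{lower}, a boundary arc of length $2\pi/\sigma_3$ closes up into the boundary of a disk. For a general annulus we attach a third cylindrical end along an arbitrary arc of this length. The argument for Theorem \ref{two} then goes through with an error term that depends on a single complex number $\lambda$. As the arc moves around the boundary, $\lambda$ describes a loop. We compute its winding number and deduce that the error has the right sign for some position of the arc.

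\appendix

\section{Proofs of Section \ref{sec:ends}}\label{app:ends}

\begin{proof}[Proof of Lemma \ref{energy}]
Let $\Sigma_\epsilon$ be $\hat\Sigma$ with the sets $\{r_j>\epsilon\}$ removed. Green's formula on $\Sigma_\epsilon$ gives
$$
0=\int_{\bd\Sigma_\epsilon}(\bar v\,\bd_ru-u\,\bd_r\bar v)\,d\theta=4\pi\bigl(\overline{B(v,u)}-B(u,v)\bigr),
$$
so $B$ is Hermitian. On a given end, the growing terms of holomorphic functions have frequencies of one sign, and their decaying terms have frequencies of the other sign. The same is true of antiholomorphic functions. This proves the vanishing statement.

Green's formula also gives
$$
\int_{\Sigma_\epsilon}|du|^2=2\pi\sum_{j,\xi}|\xi|\bigl(|x_{j\xi}|^2e^{2|\xi|\epsilon}-|y_{j\xi}|^2e^{-2|\xi|\epsilon}\bigr).
$$
Letting $\epsilon\to0$ and using Parseval's identity on $\bd\Sigma$, we get
$$
Q(u)=2\pi\sum_{j,\xi}\Bigl(|\xi|\bigl(|x_{j\xi}|^2-|y_{j\xi}|^2\bigr)-\ell_j|x_{j\xi}+y_{j\xi}|^2\Bigr).
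$$
Completing the square in $y$ turns each summand, with indices dropped, into
$$
2|\xi|\bigl(R|x|^2-\Re(y\bar x)\bigr)-(|\xi|+\ell)\,|y-Rx|^2 .
$$
This is \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bubble}]
Take any annulus $\Sigma$, scaled so that $\sigma_k(\Sigma,\nu)=1$, and identify it conformally with a subset $\{r_0\le|z|\le1\}$ of the closed unit disk $\overline{\mathbb D}$. The metric enters \eqref{minmax} only through its boundary length element $\rho\,|dz|$, and every smooth positive $\rho$ comes from a conformal metric. Choose the gauge so that $A=0$ near $z=1$.

For $0<t<1$ let $p_t=(1-t^2)/|z-t|^2$ on the unit circle, and $p_t=0$ on the inner circle. The density $\rho+p_t$ has total length $|\bd\Sigma|+2\pi$. It suffices to show that its $(k+1)$-th eigenvalue has lower limit at least $1$ as $t\to1$.

Suppose instead that this eigenvalue is at most $c<1$ along a sequence $t\to1$. Imposing $k$ linear conditions, we find functions $u_t$, orthogonal in $L^2(\rho)$ to the first $k-1$ eigenfunctions of $\Sigma$, such that
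$$
\int_{\bd\Sigma}u_t\,p_t=0,\qquad\int_{\bd\Sigma}|u_t|^2(\rho+p_t)=1,\qquad\int_\Sigma|d^Au_t|^2\le c .
$$
They are bounded in $H^1(\Sigma)$, and we extend them to a bounded sequence in $H^1(\mathbb D)$. Let $\phi_t(z)=(z+t)/(1+tz)$ and $v_t=u_t\circ\phi_t$. The $v_t$ have bounded Dirichlet integrals and mean zero on $\bd\mathbb D$. Passing to a subsequence, $u_t\rightharpoonup u$ in $H^1(\Sigma)$ and $v_t\rightharpoonup v$ in $H^1(\mathbb D)$, with strong $L^2$ convergence of the traces.

Given compact sets $K\subset\Sigma\setminus\{1\}$ and $K'\subset\mathbb D$, the set $\phi_t(K')$ eventually lies in the part of $\Sigma\setminus K$ where $A=0$. By lower semicontinuity, $\int_\Sigma|d^Au|^2+\int_{\mathbb D}|dv|^2\le c$. On the other hand, the orthogonality conditions give
$$
1=\int_{\bd\Sigma}|u|^2\rho+\int_{\bd\mathbb D}|v|^2\le\int_\Sigma|d^Au|^2+\int_{\mathbb D}|dv|^2 ,
$$
a contradiction.
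\end{proof}

\section{Proofs of Section \ref{sec:all}}\label{app:all}

\begin{proof}[Proof of Proposition \ref{count}]
a) Let $u$ belong to one of the two spans. By \eqref{w}, its growing terms have $|\xi|\le\ell_1$ on $C_1$ and $|\xi|<\ell_2$ on $C_2$. For these terms $R_{1\xi}\le0$ and $R_{2\xi}<0$. Since $B(u,u)=0$, Lemma \ref{energy} gives $Q(u)\le4\pi P(u)\le0$. If $Q(u)=0$, then all the $x_{2\xi}$ vanish, and by \eqref{identity} so do all the $y_{2\xi}$. Thus $u=0$ on $C_2$, and hence everywhere.

b) We may assume $\delta>0$. The interval $(-\ell_2,\ell_1-\delta]$ has length $k-1$, so it already contains $k-1$ points of each of $\Z-\nu$ and $\Z+\nu$. By a), the interval $(\ell_1-\delta,\ell_1]$ lies in a component of $\mathbb R\setminus(\Z\pm\nu)$. These components are open intervals of length $2\nu$ or $1-2\nu$, and b) follows.

c) If $\delta\ge2\nu$, that component has the form $(n+\nu,n+\mu)$. So the fractional part $\ell_1'$ of $\ell_1$ satisfies $\nu+\delta\le\ell_1'<\mu$. Exchanging the labels, the same holds for the fractional part $\ell_2'$ of $\ell_2$. Then $\ell_1'+\ell_2'-\delta$ is an integer in $(0,2)$, so it equals $1$, and the integer parts add up to $k-2$.
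\end{proof}

\section{Proofs of Section \ref{sec:second}}\label{app:second}

We need a fact from linear algebra. It is a two-dimensional instance of the Potapov--Ginzburg transform for $J$-contractions, and we prove it directly.

\begin{lemma}\label{matrix}
Let $P$ be a Hermitian form on a space with basis $F_0,F_1,G_0,G_1$. Assume that $P(F_0,F_1)=P(G_0,G_1)=0$, that $P(F_0),P(G_0)<0$, and that $P(F_1),P(G_1)>0$. Put
$$
\kappa_i=\frac{|P(F_i,G_i)|}{\sqrt{P(F_i)P(G_i)}},\qquad i=0,1.
$$
If $P$ is not negative definite on any plane, then $\kappa_0\ge1$ and $\kappa_0\ge\kappa_1$. In particular $\kappa_1^\nu\le\kappa_0^\mu$.
\end{lemma}

\begin{proof}
Scale the basis so that $P=\pm1$ on it, and let $p_{ij}=P(F_i,G_j)$. For $F=\alpha F_0+\beta F_1$, the vector $v=F+P(F,G_0)G_0-P(F,G_1)G_1$ is orthogonal to the negative vector $G_0$. Hence $P(v)\ge0$, that is,
$$
|\alpha|^2+|\alpha p_{01}+\beta p_{11}|^2\le|\beta|^2+|\alpha p_{00}+\beta p_{10}|^2 .
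$$
Taking $\beta=0$ gives $|p_{00}|\ge1$. The two sides are non-negative Hermitian forms in $(\alpha,\beta)$, with determinants $|p_{11}|^2$ and $|p_{00}|^2$. Therefore $|p_{11}|\le|p_{00}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
{\bf Part 1: the inequality for $\nu>0$.} Apply Proposition \ref{count} a) with $k=2$. The interval $I$ cannot contain both $\nu$ and $1+\nu$, so $\ell_1<1+\nu$. It cannot contain both $-\nu$ and $\mu$, so $\ell_2>\nu$ implies $\ell_1<\mu$. The same holds with the labels exchanged. Thus either i) holds, or $\ell_1,\ell_2\in(\nu,\mu)$, which we now assume.

Write $a_j=a(\ell_j)$ and $b_j=b(\ell_j)$, so that $R_{j,\mu}=e^{-2\mu a_j}$ and $R_{j,-\nu}=-e^{-2\nu b_j}$. Consider the linearly independent equivariant functions
$$
F_0=w^{-\nu},\qquad F_1=w^{\mu},\qquad G_0=\bar w^{\nu},\qquad G_1=\bar w^{-\mu}.
$$
By \eqref{w}, each has exactly one growing term. For $F_0$ and $G_0$ it has frequency $-\nu$ and lies on $C_2$ and $C_1$ respectively. For $F_1$ and $G_1$ it has frequency $\mu$ and lies on $C_1$ and $C_2$ respectively. Hence $P(F_0,F_1)=P(G_0,G_1)=0$, and the leading terms of \eqref{w} give
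\begin{align*}
P(F_0)&=-\nu e^{-2\nu b_2}|c_2|^{-2\nu},& P(G_0)&=-\nu e^{-2\nu b_1}|c_1|^{2\nu},& B(F_0,G_0)&=\nu,\\
P(F_1)&=\mu e^{-2\mu a_1}|c_1|^{2\mu},& P(G_1)&=\mu e^{-2\mu a_2}|c_2|^{-2\mu},& B(F_1,G_1)&=\mu.
\end{align*}
Since $P(F_i,G_i)=-B(F_i,G_i)$, we obtain
\begin{equation}\label{kappa}
\log\kappa_0=\nu\,(b_1+b_2-2\hat M),\qquad\log\kappa_1=\mu\,(a_1+a_2-2\hat M).
\end{equation}
As $Q\le4\pi P$ and $\sigma=\sigma_2(\Sigma,\nu)$, Lemma \ref{matrix} applies. The unknown $\hat M$ cancels, and
$$
0\ge\nu\log\kappa_1-\mu\log\kappa_0=\mu\nu\,\bigl(h(\ell_1)+h(\ell_2)\bigr).
$$

{\bf Part 2: equality for $\nu>0$.} If equality holds, then $\kappa_0^\mu=\kappa_1^\nu\le\kappa_0^\nu$. Since $\mu>\nu$ and $\kappa_0\ge1$, this gives $\kappa_0=1$. Thus $2\hat M=b_1+b_2$, and $P\le0$ on the span of $F_0,G_0$.

By the min-max principle this span contains some $u=\alpha F_0+\beta G_0\ne0$ with $Q(u)\ge0$. By \eqref{identity}, $P(u)=0$ and $y_{j\xi}=R_{j\xi}x_{j\xi}$ for all $j,\xi$. The first condition forces $\alpha\ne0$. The second shows that on $C_j$ the function $u$ is a combination of $e^{-\nu z_j}$ and $e^{\nu\bar z_j}$. Comparing holomorphic parts gives $w=c_je^{z_j}$ on $C_j$. So $\log w$, up to a translation, is the required map onto $\Gamma_{\hat M}$.

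\smallskip

{\bf Part 3: $\nu=0$.} Fix $\Sigma$ and let $\nu\to0^+$. The $\ell_j$ converge to their positive values at zero flux, so Part 1 applies for small $\nu$. By \eqref{kappa} and Lemma \ref{matrix},
$$
2\hat M\le b_1+b_2,\qquad\mu\,(a_1+a_2-2\hat M)\le\nu\,(b_1+b_2-2\hat M).
$$
The $a_j$ stay bounded, so in the limit $\ell_j<1$ and $a_1+a_2\le2\hat M\le b_1+b_2$. This is ii).

If equality holds, then $2\hat M=1/\ell_1+1/\ell_2$. For a suitable constant $c$, the function $u=\log|w|-c$ then has the expansions
$$
u=(-1)^{j-1}\Bigl(r_j+\frac1{\ell_j}\Bigr)+\sum_{n\ne0}y_{jn}e^{-|n|r_j}e^{in\theta_j}\quad\text{on }C_j .
$$
It has mean zero on $\bd\Sigma$, so $Q(u)\ge0$. Green's formula, as in Lemma \ref{energy}, gives $Q(u)=-2\pi\sum(|n|+\ell_j)|y_{jn}|^2$. Hence all the $y_{jn}$ vanish, and again $w=c_je^{z_j}$ on $C_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{calc}]
a) We have $h'=(\mu^2-\nu^2)/V$, where $V(\ell)=(\mu^2-\ell^2)(\ell^2-\nu^2)$. Also $\sinh(\nu M^*)/\nu\le\sinh(\mu M^*)/\mu<\cosh(\mu M^*)/\mu$, where the first quotient is read as $M^*$ if $\nu=0$. Therefore
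$$
\ell^{*2}-\nu^2=\frac{\nu^2}{\sinh^2(\nu M^*)}>\frac{\mu^2}{\cosh^2(\mu M^*)}=\mu^2-\ell^{*2},
$$
that is, $2\ell^{*2}>\mu^2+\nu^2$. If $c\ge\ell^*$, $t>0$ and $c\pm t\in(\nu,\mu)$, it follows that
$$
V(c-t)-V(c+t)=4ct\,(2c^2+2t^2-\mu^2-\nu^2)>0 .
$$
So $h(c+t)+h(c-t)$ is strictly increasing in $t\ge0$. Its value at $t=0$ is $2h(c)\ge0$. It is therefore positive unless $t=0$ and $c=\ell^*$, which proves a).

b) The case $\nu=\frac12$ is clear. For $\frac14\le\nu<\frac12$ we have $\ell^*<\mu\le\frac12+\nu$. For $\nu<\frac14$, the sign of $\ell^*-\frac12-\nu$ is opposite to that of
$$
2h\bigl(\tfrac12+\nu\bigr)=\frac1{1-\nu}\log\frac3{1-4\nu}-\frac{\log(1+4\nu)}{\nu}.
$$
The first term increases with $\nu$, and $\log(1+4\nu)/\nu$ decreases. So the expression increases strictly from $\log3-4<0$ to $+\infty$. It vanishes exactly when \eqref{nuc} holds.
\end{proof}

\section{Proofs of Section \ref{sec:third}}\label{app:third}

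\begin{proof}[Proof of Theorem \ref{three}]
By Theorem \ref{allk} and continuity in $\nu$, we may assume $0<\nu<\frac14$. We may also assume that the metric is a product near $\bd\Sigma$. Indeed, such metrics are $C^0$-dense, and by \eqref{minmax} the eigenvalues are continuous in the $C^0$ topology.

Suppose that the inequality fails. After scaling we can take $\sigma=1$, with $\sigma_3(\Sigma,\nu)>1$ and $|\bd\Sigma|>\Lambda_2(\nu)+2\pi$. Then
\begin{equation}\label{star}
\text{there is no three-dimensional space on which }Q\le0 .
\end{equation}
By Proposition \ref{count} c) we can label the boundary circles so that $\ell_1=1+\ell_1'$ with $\ell_1',\ell_2\in(\nu,\mu)$. We will show that
\begin{equation}\label{goal}
h(\ell_1')+h(\ell_2)\le0 .
\end{equation}
By Lemma \ref{calc} a) this gives $|\bd\Sigma|\le\sigma_2^*(\nu)+2\pi$, a contradiction.

\medskip

{\bf Part 1: a family of surfaces with three ends.} On the ends of $\hat\Sigma$, let $t$ denote the distance to $\Sigma$. For $\tau\ge0$ and $s\in\mathbb R/2\pi\Z$, cut $C_1$ along the two rays
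$$
\{t\ge\tau,\ \theta_1=s\},\qquad\{t\ge\tau,\ \theta_1=s+2\pi/\ell_1\}.
$$
They divide $C_1\cap\{t\ge\tau\}$ into two half-strips, of widths $2\pi\ell_1'$ and $2\pi$. Identify the two sides of each half-strip, and call the resulting half-cylinders $C_1'$ and $C_3$. The endpoints of the rays become a single cone point of angle $4\pi$. We obtain a Riemann surface $X_{\tau,s}$ with three ends and Euler characteristic $-1$, hence of genus zero. Let
$$
W=W_{\tau,s}:X_{\tau,s}\to\C\setminus\{0,q\}
$$
be the biholomorphism that sends the ends $C_1',C_2,C_3$ to $\infty,0,q=q(\tau,s)$, normalized by $W/w\to1$ at the end $C_2$. It has the following three properties.

\begin{enumerate}[1)]
\item \emph{The point $q$, the restriction $W|_\Sigma$ (in the uniform norm), and the coefficients of $W$ on the ends depend continuously on $(\tau,s)$.}

Let $(\tau',s')\to(\tau,s)$. The translation taking one pair of rays to the other extends, across the product collar, to a diffeomorphism of $\hat\Sigma$ which is $C^1$-close to the identity and equal to it on $C_2$. It induces a homeomorphism $X_{\tau,s}\to X_{\tau',s'}$ which is an isometry on each end. Read through the two uniformizing maps, this is a $K$-quasiconformal map of the sphere with $K\to1$. It fixes $0$ and $\infty$, is conformal on fixed neighbourhoods of $0,q,\infty$, and has derivative $1$ at $0$. By the compactness theorem for normalized quasiconformal maps \cite{LV}, it tends uniformly to the identity in the spherical metric.

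\item \emph{As $\tau\to\infty$, we have $W\to w$ uniformly on $\Sigma$ and $|q|\to\infty$, both uniformly in $s$.}

Indeed, $W=w+O(w^2)$ is a univalent function of $w$ which omits $q$, on a disk whose radius tends to infinity. Both claims follow from Koebe's distortion and one-quarter theorems \cite{D}.

\item \emph{The loop $s\mapsto q(\tau,s)$ winds once around $0$.}

The ray $\theta_1=s+\pi/\ell_1$ runs from a point $p_s\in\bd_1\Sigma$ into the end $C_3$. Its image is a path in $\C\setminus\{0\}$ from $W(p_s)$ to $q$, which depends continuously on $s$ by the proof of 1). For large $\tau$ the loop $W(p_s)$ is close to the loop $w(p_s)$, which has winding number $1$.
\end{enumerate}

The complement of the two rays in the $w$-plane is simply connected. So we can set $W^\xi=w^\xi(W/w)^\xi$, with the branch of the last factor that equals $1$ at $w=0$. This defines six linearly independent equivariant functions on $\Sigma$, depending continuously on $(\tau,s)$:
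$$
F_0=W^{-\nu},\qquad F_1=W^\mu,\qquad F_2=\frac{W^\mu}{W-q},
$$
$$
G_0=\overline W^{\,\nu},\qquad G_1=\overline W^{\,-\mu},\qquad G_2=\frac{\bar q\,\overline W^{\,\nu}}{\bar q-\overline W}.
$$
Put $\mathcal F=\operatorname{span}\{F_0,F_2\}$ and $\mathcal G=\operatorname{span}\{G_0,G_2\}$.

\medskip

{\bf Part 2: the form $P$ at $\tau=0$.} In $X_{0,s}$ the three half-cylinders are attached directly to $\bd\Sigma$. Define $B$ and $P$ on the span of the six functions by summing over the three ends, with $\ell_1',\ell_2,1$ in place of the $\ell_j$. On $C_3$ the frequencies are integers, and the term of frequency zero is a constant. The proof of Lemma \ref{energy} applies unchanged, except that this constant adds a non-positive term to the right-hand side of \eqref{identity}. Thus $B$ is Hermitian and $Q\le4\pi P$.

The functions $F_0,F_1,G_0,G_1$ are bounded on $C_3$. So the computation leading to \eqref{kappa} holds for them, with $\ell_1'$ in place of $\ell_1$ and with $c_1,c_2$ the leading coefficients of $W$. In particular,
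\begin{equation}\label{kappa3}
\nu\log\kappa_1-\mu\log\kappa_0=\mu\nu\,\bigl(h(\ell_1')+h(\ell_2)\bigr).
\end{equation}
Each of $F_2,G_2$ has a single growing term. It lies on $C_3$ and has frequency $\pm1$, and $R_{3,\pm1}=0$. Therefore, for all $i,j\in\{0,1,2\}$,
\begin{equation}\label{null}
P(F_2,F_i)=P(G_2,G_i)=0,\qquad P(F_i,G_j)=-B(F_i,G_j).
\end{equation}
Up to terms that decay faster, $F_2=F_0$ and $G_2=-\bar qG_1$ on $C_1'$, while $F_2=-F_1/q$ and $G_2=G_0$ on $C_2$. Since $B$ is Hermitian, we find
\begin{equation}\label{B}
\begin{gathered}
B(F_0,G_0)=B(F_2,G_0)=B(F_0,G_2)=\nu,\\
B(F_1,G_1)=\mu,\qquad B(F_2,G_1)=-\mu/q,\qquad B(F_1,G_2)=-\mu q .
\end{gathered}
\end{equation}
Set $\lambda(s)=B(F_2,G_2)$. By 1), this is a continuous loop in $\C$.

\medskip

{\bf Part 3: $Q\le0$ on $\mathcal F$ and on $\mathcal G$, for all $(\tau,s)$.} For $\tau=0$ we even have $P\le0$ on both spaces, by \eqref{null} and because $P(F_0),P(G_0)<0$.

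Let $\tau>0$ and $u\in\mathcal F\cup\mathcal G$. The function $t$ is harmonic on $X_{\tau,s}\setminus\Sigma$, including at the cone point, so $e^{-2t}|u|^2$ is subharmonic there. It is also bounded, because $|u|$ is $O(e^{\nu t/\ell_1'})$ on $C_1'$, $O(e^{\nu t/\ell_2})$ on $C_2$ and $O(e^t)$ on $C_3$. By Stokes' theorem, its integral $m(c)$ over the level set $\{t=c\}$ is a convex function of $c\ge0$. As $m$ is bounded, $m'(0)\le0$. With $N$ the outer unit normal, this reads
$$
0\ge m'(0)=2\int_{\bd\Sigma}\bigl(\Re(\bar u\,\bd_Nu)-|u|^2\bigr)=2Q(u).
$$

{\bf Part 4: the loop $\lambda$ avoids $\nu$ and has winding number $-2$ around it.} We use the following consequence of \eqref{star}. Take a plane of holomorphic and a plane of antiholomorphic equivariant functions. Let $Q'\ge Q$ be a Hermitian form on their direct sum which is non-positive on each plane. Then \emph{the $Q'$-pairing between the two planes is non-degenerate}. Otherwise some non-zero vector of the first plane would be $Q'$-orthogonal to the second, and together they would span a three-dimensional space on which $Q\le Q'\le0$.

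By Part 3, it follows that
$$
D(\tau,s)=\det\bigl(Q(F_i,G_j)\bigr)_{i,j\in\{0,2\}}
$$
never vanishes. The differentials of holomorphic and antiholomorphic functions are pointwise orthogonal, so $Q(F_i,G_j)=-\int_{\bd\Sigma}F_i\overline{G_j}$. Hence $D$ is continuous, by 1).

By 2), as $\tau\to\infty$ we have, uniformly on $\Sigma$ and in $s$,
$$
F_0\to w^{-\nu},\qquad qF_2\to-w^\mu,\qquad G_0\to\bar w^\nu,\qquad\bar q\,(G_2-G_0)\to\bar w^{1+\nu}.
$$
Thus $q^2D$ converges, uniformly in $s$, to the determinant of the $Q$-pairing between $(w^{-\nu},-w^\mu)$ and $(\bar w^\nu,\bar w^{1+\nu})$. By Proposition \ref{count} a), $Q$ is negative on both of these planes, so the limit is a non-zero constant. By 3), the loop $D(\tau,\cdot)$ has winding number $-2$ around $0$ for large $\tau$, and hence also for $\tau=0$.

At $\tau=0$, deform $Q$ to $4\pi P$ through the forms $Q'=(1-\epsilon)Q+4\pi\epsilon P$, $0\le\epsilon\le1$. They satisfy $Q'\ge Q$ and are non-positive on $\mathcal F$ and on $\mathcal G$. So the determinant of the pairing stays non-zero. By \eqref{null} and \eqref{B}, at $\epsilon=1$ it equals $16\pi^2\nu\,(\lambda(s)-\nu)$. This proves the claim.

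\medskip

{\bf Part 5: the choice of $s$.} The function
$$
\Psi(z)=\nu\log|z-\mu|+(\mu-\nu)\log|z|-\mu\log|z-\nu|
$$
is subharmonic on $(\C\cup\{\infty\})\setminus\{\nu\}$, and $\Psi(\infty)=0$. By Part 4, the point $\nu$ is not in the closure of the unbounded component of the complement of the loop $\lambda$. The maximum principle on that component gives an $s$ with $\Psi(\lambda(s))\ge0$. Fix this $s$, take $\tau=0$ and write $\lambda=\lambda(s)$. Then $\lambda\notin\{0,\nu,\mu\}$.

For $i=0,1$ put
$$
\tilde F_i=F_i-\frac{B(F_i,G_2)}{\lambda}F_2,\qquad\tilde G_i=G_i-\frac{B(G_i,F_2)}{\bar\lambda}G_2 .
$$
By \eqref{null}, these four functions are $P$-orthogonal to $F_2$ and $G_2$. Since $\lambda\ne0$, the span of $F_2,G_2$ contains a vector with $P<0$. So, by \eqref{star}, $P$ is not negative definite on any plane in the span of $\tilde F_0,\tilde F_1,\tilde G_0,\tilde G_1$.

By \eqref{null} we also have $P(\tilde F_i,\tilde F_j)=P(F_i,F_j)$ and $P(\tilde G_i,\tilde G_j)=P(G_i,G_j)$, while \eqref{B} gives
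$$
P(\tilde F_0,\tilde G_0)=-\nu\Bigl(1-\frac\nu\lambda\Bigr),\qquad P(\tilde F_1,\tilde G_1)=-\mu\Bigl(1-\frac\mu\lambda\Bigr).
$$
Thus Lemma \ref{matrix} applies, with $\tilde\kappa_0=\kappa_0|1-\nu/\lambda|$ and $\tilde\kappa_1=\kappa_1|1-\mu/\lambda|$. Together with \eqref{kappa3} it yields
$$
0\ge\nu\log\tilde\kappa_1-\mu\log\tilde\kappa_0=\mu\nu\,\bigl(h(\ell_1')+h(\ell_2)\bigr)+\Psi(\lambda).
$$
Since $\Psi(\lambda)\ge0$, this proves \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{C} S.-S. Chern. An elementary proof of the existence of isothermal parameters on a surface. \emph{Proc. Amer. Math. Soc.}, 6:771--782, 1955.

\bibitem{CPS} B. Colbois, L. Provenzano and A. Savo. Isoperimetric inequalities for the magnetic Neumann and Steklov problems with Aharonov--Bohm magnetic potential. \emph{J. Geom. Anal.}, 32: Paper No. 285, 2022.

\bibitem{D} P. L. Duren. \emph{Univalent Functions}. Springer, 1983.

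\bibitem{FS1} A. Fraser and R. Schoen. The first Steklov eigenvalue, conformal geometry, and minimal surfaces. \emph{Adv. Math.}, 226:4011--4030, 2011.

\bibitem{FS2} A. Fraser and R. Schoen. Sharp eigenvalue bounds and minimal surfaces in the ball. \emph{Invent. Math.}, 203:823--890, 2016.

\bibitem{FS3} A. Fraser and R. Schoen. Some results on higher eigenvalue optimization. \emph{Calc. Var. Partial Differential Equations}, 59, 2020. arXiv:1910.03547.

\bibitem{GP} A. Girouard and I. Polterovich. On the Hersch--Payne--Schiffer inequalities for Steklov eigenvalues. \emph{Funct. Anal. Appl.}, 44:106--117, 2010.

\bibitem{HPS} J. Hersch, L. E. Payne and M. M. Schiffer. Some inequalities for Stekloff eigenvalues. \emph{Arch. Rational Mech. Anal.}, 57:99--114, 1975.

\bibitem{K} M. Karpukhin. Bounds between Laplace and Steklov eigenvalues on nonnegatively curved manifolds. \emph{Electron. Res. Announc. Math. Sci.}, 24:100--109, 2017.

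\bibitem{LV} O. Lehto and K. I. Virtanen. \emph{Quasiconformal Mappings in the Plane}. Second edition, Springer, 1973.

\bibitem{PS} L. Provenzano and A. Savo. Geometry of the magnetic Steklov problem on Riemannian annuli. arXiv:2310.08203, 2023.

\bibitem{W} R. Weinstock. Inequalities for a classical eigenvalue problem. \emph{J. Rational Mech. Anal.}, 3:745--753, 1954.

\end{thebibliography}
\end{document}
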